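# Dark pairs and the absence of an ergodic band for dilute dipolar excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an excitation hopping by dipolar exchange among $N$ randomly placed molecules in three dimensions. Exact diagonalization has indicated that the dilute system has a central ergodic band, with fractal dimensions $D_q=1$ for all $q$, flanked by multifractal states. We prove that this band does not exist. For every $q>4$, all but a vanishing fraction of the eigenstates in any bounded energy range have $D_q\le 1-(q-4)/(30q)$, apart from a window around zero that shrinks to a point. Disorder-averaged dimensions obey $D_q\le 3/(q-1)$ in every interval, including the band center. The first bound persists, with a smaller constant, on lattices whose filling decreases as any power of $N$. The cause is rare close pairs at the magic angle.

---

Disorder can confine a quantum particle to a finite region [1], but an eigenstate that escapes confinement need not fill the sample evenly. States at an Anderson transition are multifractal [2]. Whole bands of non-ergodic extended states have been proposed for trees and random matrix ensembles [3,4].

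Dipolar excitations are a natural place to look for such bands in three dimensions (3D). Their $1/r^3$ hopping produces resonances on every length scale [5], and it has been observed with polar molecules [6]. Deng, Altshuler, Shlyapnikov and Santos [7] diagonalized the problem on a randomly filled lattice with up to $8\times10^4$ molecules. At low filling $\rho$ they found ergodic states for $|E|\lesssim2\rho$, multifractal states outside, and a transition between them. Other numerical work has identified pair states in the spectral wings [8] and examined the role of anisotropy [9].

Rigorous results concern neighboring models. With random site energies, localization at strong disorder is proved for hopping that decays faster than $1/r^3$, while Ref. [10] leaves the marginal case as a conjecture. Lévy matrices have heavy-tailed but independent entries, and their eigenvectors are completely delocalized when the tail index lies between 1 and 2 [11]. We know of no earlier theorem on the eigenstates of the model of Ref. [7].

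Here we prove that in the dilute limit this model is non-ergodic also inside the supposedly ergodic band. Two nearby molecules at the magic angle, where their coupling changes sign, can have any level splitting. Their antisymmetric combination is almost decoupled from the rest of the sample, and an eigenstate resonant with it develops a tall peak. Such pairs are only polynomially rare.

Dark pair states are familiar in optics [12]. Rare configurations are also known to shape eigenvectors in metals [13] and sparse graphs [14]. Absorbing terms on rare resonant cells, which we use below, appear for a different purpose in Ref. [15].

***Model.—*** We measure lengths in units of the mean intermolecular spacing, so that $N$ molecules occupy a cube $Q$ of volume $N$, with open boundaries. Up to an irrelevant overall sign, the Hamiltonian of Ref. [7] is

$$H_{ij}=t(\mathbf x_i-\mathbf x_j)\quad(i\ne j),\qquad H_{ii}=0,\qquad t(\mathbf u)=\frac{1-3\cos^2\vartheta}{|\mathbf u|^3},\tag{1}$$

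where $\vartheta$ is the angle between $\mathbf u$ and the axis $\hat{\mathbf z}$. Our energies correspond to $E/\rho$ in Ref. [7].

At *filling $\rho$*, the cube is divided into $N/\rho$ cubic cells, and the molecules occupy the centers of $N$ distinct cells chosen uniformly. In the *dilute limit*, the $\mathbf x_j$ are independent and uniform in $Q$.

We write $\mathbb E$ for the disorder average and $1_X$ for the projector on a set $X$ of molecules. The vector $t_{\mathbf a}$ has components $t(\mathbf a-\mathbf x_i)$. Positive constants $c,C$ do not depend on $N$, which is always large.

***Eigenstate properties.—*** Let $\psi_n$ be a real orthonormal eigenbasis with energies $E_n$. For $q>1$ define

$$I_q(n)=\sum_j|\psi_n(j)|^{2q}=N^{-(q-1)D_q(n)}.\tag{2}$$

As in Ref. [7], ergodicity means that $D_q\to1$ for all $q$. Our first result concerns averages.

**Theorem 1.** *In the dilute limit, for every bounded interval $\mathcal I$ of positive length there is $c>0$ such that, for $1\le y\le cN$,*

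$$\mathbb E\,\frac1N\sum_{E_n\in\mathcal I}\sum_j\psi_n(j)^2\,\mathbf 1\{N\psi_n(j)^2\ge y\}\ \ge\ c\,y^{-3}.\tag{3}$$

For Gaussian eigenvectors the left side would be exponentially small in $y$. Taking $y=cN$ gives

$$\mathbb E\,N^{-1}\sum_{E_n\in\mathcal I}I_q(n)\ge c^{q-3}N^{-3}.$$

The dimensions defined from averaged moments therefore satisfy $D_q\le3/(q-1)$. Taking $y=1$ shows that every interval contains a positive fraction of the levels on average.

Averages can be dominated by rare samples or rare states. Our main result shows that the loss of ergodicity is typical.

**Theorem 2.** *Fix $q>4$ and $E_*<\infty$. In the dilute limit, the expected number of eigenstates with*

$$\frac1{\ln N}\le|E_n|\le E_*\qquad\text{and}\qquad D_q(n)\ge1-k,\qquad k=\frac{q-4}{30q},\tag{4}$$

*is at most $CN/\ln N$. For any fixed $\beta>0$, the same holds at fillings $\rho\le N^{-\beta}$, with $k$ multiplied by $\min(1,\beta/4)$.*

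The proofs use Cauchy interlacing and three other standard facts.

(a) If $\Sigma(z)=\int d\mu(\omega)/(\omega-z)$ with $\mu\ge0$, then for every $\eta,\tau>0$ the set $\{E:|\Sigma(E+i\eta)|>\tau\}$ has length at most $C\mu(\mathbb R)/\tau$. This follows from the weak-type bound for the Hilbert transform [16].

(b) Let $G(z)$ be a matrix function analytic in the upper half-plane, with $\operatorname{Im}G\ge0$ and $-zG(z)\to1$ as $z\to i\infty$. Then $G(z)=\int dF(\omega)/(\omega-z)$, where $F$ is a positive matrix measure with $F(\mathbb R)=1$ [17].

(c) If a function of $N$ independent variables changes by at most $2$ when one variable is changed, its variance is at most $2N$ [18].

***Dark pairs.—*** We first prove Theorem 1. Fix $N-2$ molecules, with Hamiltonian $H_0$. Call a point $\mathbf a\in Q$ *free* if it is at distance at least $1/4$ from these molecules and from $\partial Q$, and if $\sum_i|\mathbf a-\mathbf x_i|^{-6}\le C_1$. For large $C_1$, Markov's inequality shows that the free points have expected volume at least $N/2$.

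Place the last two molecules at a free $\mathbf a$ and at $\mathbf b=\mathbf a+\mathbf u$, where $r\le|\mathbf u|\le2r$, $u_z>0$, and $r$ is small. As coordinates for $\mathbf u$ use $\varrho=|\mathbf u|$, the azimuth $\varphi$, and $v=-t(\mathbf u)$. Then

$$\cos^2\vartheta=\frac{1+\varrho^3v}{3},\qquad d^3u=\frac{\varrho^5\,d\varrho\,d\varphi\,dv}{6\cos\vartheta}.\tag{5}$$

For bounded $v$, the vector $\mathbf u$ lies within $Cr^4$ of the magic-angle vector $\mathbf u_0$ with the same $\varrho$ and $\varphi$.

Let $|\pm\rangle=(|a\rangle\pm|b\rangle)/\sqrt2$ and $g_\pm=(t_{\mathbf a}\pm t_{\mathbf a+\mathbf u_0})/\sqrt2$. The vectors $g_\pm$ do not depend on $v$, and $\|g_-\|\le Cr$. Up to an error of norm $Cr^4$, the Hamiltonian in the basis $(-,+,\text{rest})$ is

$$\begin{pmatrix}v&0&g_-^T\\0&-v&g_+^T\\g_-&g_+&H_0\end{pmatrix}.$$

On the last two blocks define

$$A=\begin{pmatrix}0&g_+^T\\g_+&H_0\end{pmatrix},\qquad D=\operatorname{diag}(2,1,\dots,1),\qquad g=\begin{pmatrix}0\\g_-\end{pmatrix},$$

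and set $R(z)=(A-zD)^{-1}$ and $\Sigma(z)=g^TR(z)g$. Conjugating by $D^{-1/2}$ shows that $\Sigma$ has the form in (a), with mass $\|g_-\|^2$. Also $\operatorname{Im}\Sigma\ge\operatorname{Im}z\,\|Rg\|^2$.

Let $\mathcal I_0$ be the middle half of $\mathcal I$, and put $z=v+i\eta$ with $\eta=C_2r^2$. If $C_2$ is large, (a) gives $|\Sigma(z)|\le\eta/100$ on at least three quarters of $\mathcal I_0$. For these $v$, the vector $\xi=(1,-Rg)$ lies within $1/10$ of $|-\rangle$, and

$$(H-v)\xi=(-\Sigma,\,-i\eta DRg)+O(r^4),\qquad\|(H-v)\xi\|\le\tfrac25\eta .$$

Hence the part of $|-\rangle$ with energies outside $[v-\eta,v+\eta]$ has norm at most $\frac1{10}+\frac25$. At least $3/4$ of its weight is inside this window.

The number of levels of $H_0$ in the window has integral at most $2\eta N$ over $v$. Discard a further quarter of $\mathcal I_0$. By Markov's inequality and interlacing, $H$ then has at most $C_3\eta N$ levels in the window, provided $\eta N\ge1$.

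The states in the window with $\langle-|\psi_n\rangle^2\ge1/(4C_3\eta N)$ thus carry at least half of the weight of $|-\rangle$. Each has intensity at least $\frac12\langle-|\psi_n\rangle^2$ on one of the two molecules. With $y=1/(8C_3\eta)$, the pair therefore contributes at least $1/4$ to the double sum in Eq. (3).

By Eq. (5), the admissible $\mathbf u$ have volume at least $cr^6$. Summing over the $N(N-1)$ choices of labels gives at least $cNr^6$ such pairs on average. Distinct pairs are disjoint, because each is isolated. Since $r^2\propto1/y$, this proves Eq. (3) for $y$ between a large constant and $cN$. Smaller $y$ follow by monotonicity. ∎

***Individual eigenstates.—*** To prove Theorem 2 we must show that typical eigenstates couple to dark modes, although nothing is known about their shape. We place absorbers on rare dark clusters. A flat eigenstate would hardly feel them, whereas a sum rule shows that almost every state is absorbed. We use triples of molecules: the third one moves the other internal modes far off resonance and gives the dark mode a known coupling.

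**Proposition.** *Consider the dilute limit and a bounded interval $\mathcal I$. Let $q>4$, $0<h<1/2$ and $0<k<h(q-4)/(15q-8)$. Put $\eta=N^{-h}$, $y=N^k$ and $m_0=\lceil N\eta\ln^2N\rceil$. Let $P=P_E$, $E\in\mathcal I$, be random real orthogonal projectors such that, for all sets $X$,*

$$\|(H-E)P\|\le2\eta,\qquad\operatorname{tr}(1_XP)\le m_0\,(y|X|/N)^{1-1/q}.\tag{6}$$

*Then $\mathbb E\int_{\mathcal I}\operatorname{tr}P_E\,dE\le CN\eta/\ln N$.*

In the proof, $z=E+i\eta$, and $\lesssim$ denotes inequality up to a constant times a fixed power of $\ln N$.

*1. Scales.* Put $\ell=1/\ln N$, $\lambda=N^\epsilon$, and

$$K=\lambda y,\qquad s^3=\frac1{\lambda K},\qquad\kappa^8=\lambda^4K^3\eta,\qquad r=\kappa s,\qquad\delta=\kappa^2K,$$

$$\nu=s^3r^6\delta=\lambda K\eta,\qquad\chi=\delta\,(y\nu)^{1-1/q}/\eta .$$

At $\epsilon=0$ we have $\chi^{4q}=\eta^{q-4}y^{15q-8}$ and $\delta^4=\eta y^7$. Both are negative powers of $N$ by the hypothesis on $k$. Fix $\epsilon>0$ so small that they remain so. Then $\kappa$, $s$ and $r$ are negative powers too, and $\eta\le\delta$.

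*2. Regular molecules.* Let $w_{ji}=(1+|\mathbf x_j-\mathbf x_i|)^{-3}$. Call $j$ *regular* if $\sum_iw_{ji}\le\ln^2N$ and $\mathbf x_j$ is farther than $4\ell$ from $\partial Q$ and from all other molecules. By Markov's inequality, the set $X_0$ of irregular molecules has $\mathbb E|X_0|\le CN/\ln N$.

Let $G_0=(H-z)^{-1}$. Since $P=G_0(H-z)P$ and $\|(H-z)P\|\le3\eta$, we have $P\le9\eta^2G_0G_0^*=9\eta\operatorname{Im}G_0$. Therefore

$$\mathbb E\int_{\mathcal I}\operatorname{tr}(1_{X_0}P)\,dE\le9\pi\eta\,\mathbb E|X_0|\le CN\eta/\ln N.\tag{7}$$

Around the regular molecules draw the disjoint shells $\mathcal S_j=\{\ell\le|\mathbf a-\mathbf x_j|\le2\ell\}$. For a matrix $B\ge0$ write

$$\|\phi\|_B^2=\phi^*B\phi,\qquad[B]_j=\sum_iw_{ji}B_{ii}.$$

If $\mathbf b$ is within $\ell/2$ of $\mathcal S_j$, then $|t|$ and $|\nabla t|$ at $\mathbf b-\mathbf x_i$ are at most $C\ell^{-4}w_{ji}$. The triangle and Cauchy–Schwarz inequalities give the first of the bounds

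$$\|t_{\mathbf b}\|_B^2+\|\nabla t_{\mathbf b}\|_B^2\lesssim[B]_j,\qquad\sum_{j\ \rm regular}[B]_j\lesssim\operatorname{tr}B.\tag{8}$$

The second holds because regular molecules are $4\ell$-separated.

We also need a lower bound on the field in a shell. The kernel $t=-\partial_z^2|\mathbf u|^{-1}$ is harmonic away from the origin. Near $\mathbf x_j$, the field $t_{\mathbf a}^T\psi$ is thus $\psi(j)\,t(\mathbf a-\mathbf x_j)$ plus a harmonic function. Its component along $1-3\cos^2\vartheta$, at radius $\varrho$, is $\psi(j)\varrho^{-3}+\alpha\varrho^2$ for some $\alpha$. The two radial functions are linearly independent, so

$$\int_{\mathcal S_j}|t_{\mathbf a}^T\psi|^2d\mathbf a\ge c\,\ell^{-3}\psi(j)^2 .$$

Summing over an orthonormal basis of the range of $P$ gives

$$P_{jj}\le C\int_{\mathcal S_j}\|Pt_{\mathbf a}\|^2\,d\mathbf a.\tag{9}$$

*3. Absorption.* Cover $\mathcal I$ by consecutive intervals $J$ of length $\delta$, with centers $E_J$. Call an ordered triple $(\mathbf a,\mathbf b,\mathbf c)$ *$J$-dark* if

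$$r\le|\mathbf b-\mathbf a|\le2r,\qquad-t(\mathbf b-\mathbf a)\in J,\qquad|\mathbf c-\mathbf a-s\hat{\mathbf z}|\le\epsilon_0s,$$

where $\epsilon_0$ is a small constant. By Eq. (5), for given $\mathbf a$ the allowed $(\mathbf b,\mathbf c)$ have volume comparable to $\nu$. The set $X_J$ of molecules belonging to such triples thus has $\mathbb E|X_J|\le CN\nu$.

For $E\in J$ define

$$\Gamma=\delta\,1_{X_J},\qquad G=(H-i\Gamma-z)^{-1}.$$

Then $G^T=G$, $\|G\|\le1/\eta$, and $\operatorname{Im}G=G(\eta+\Gamma)G^*$. With $F$ as in (b), put $B=\int dF(\omega)/|\omega-z|$. It follows that

$$|\phi^*G\phi'|\le\|\phi\|_B\|\phi'\|_B,\qquad G(\eta+\Gamma)G^*\le B.\tag{10}$$

We claim that, for every configuration,

$$\int_{\mathcal I}\operatorname{tr}B\,dE\lesssim N.\tag{11}$$

To see this, sum over the dyadic scales $\delta'=2^m\delta\le1$, $m\ge0$, in the elementary bound

$$\int_J\frac{dE}{|\omega-z|}\lesssim\frac{\delta}{|\omega-E_J|+\delta}\le C\delta\Big(1+\sum_{\delta'}\operatorname{Im}\frac1{\omega-E_J-i\delta'}\Big).$$

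At the point $E_J+i\delta'$ we have $G=G_0(1+i\Gamma G)$ with $\|\Gamma G\|\le1$. There, $\operatorname{Im}G\le2\delta'GG^*\le8\operatorname{Im}G_0$. Finally, $\sum_J\delta\operatorname{Im}\operatorname{tr}G_0(E_J+i\delta')\le CN$ for each $\delta'$. This proves Eq. (11).

Call a regular molecule *good* if $[B]_j\le K$, and let $\Omega$ be the union of the shells of the good molecules. By Eq. (8), the set $X_1$ of the other regular molecules has $|X_1|\lesssim\operatorname{tr}B/K$. Equations (6) and (11), with Jensen's inequality, give

$$\mathbb E\int_{\mathcal I}\operatorname{tr}(1_{X_1}P)\,dE\lesssim N\eta\,\lambda^{-(1-1/q)}.\tag{12}$$

*4. One added triple.* Add to the $N$ molecules a $J$-dark triple $\Theta=(\mathbf a,\mathbf b,\mathbf c)$ with $\mathbf a\in\mathcal S_j$ and $j$ good. It lies in $Q$, farther than $\ell/2$ from the old molecules, so their absorbers do not change. Let $G^+$ be the resolvent of the enlarged system, with absorbers on $\Theta$ as well. We show that

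$$\|Gt_{\mathbf a}\|^2\lesssim(\delta/\kappa)^2\,\|G^+1_\Theta\|^2+\lambda^{-2/3}[G^*G]_j.\tag{13}$$

Put $v=-t(\mathbf b-\mathbf a)$, $p_1=t(\mathbf c-\mathbf a)$, $p_2=t(\mathbf c-\mathbf b)$ and $T=(t_{\mathbf a},t_{\mathbf b},t_{\mathbf c})$. The Schur complement on the triple is

$$M=H_\Theta-z-i\delta-T^TGT,\qquad H_\Theta=\begin{pmatrix}0&-v&p_1\\-v&0&p_2\\p_1&p_2&0\end{pmatrix}.$$

The block of $G^+$ connecting $\Theta$ to the old molecules is $-GTM^{-1}$. Hence, for every $\xi\in\mathbb C^3$,

$$\|GT\xi\|\le\|G^+1_\Theta\|\,\|M\xi\|.\tag{14}$$

We now construct a suitable $\xi$. Let $p=(p_1^2+p_2^2)^{1/2}$, which is comparable to $s^{-3}=\lambda K$. Define

$$e=(p_2,-p_1,0)/p,\qquad\kappa_0=(p_2-p_1)/p .$$

We have $\nabla t(\mathbf c-\mathbf a)=s^{-4}(6\hat{\mathbf z}+O(\epsilon_0))$. The $z$ component of $\mathbf b-\mathbf a$ has modulus close to $|\mathbf b-\mathbf a|/\sqrt3$. Thus $|p_2-p_1|$ is comparable to $rs^{-4}$, and $|\kappa_0|$ is comparable to $\kappa$. Direct calculation gives

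$$(H_\Theta-v)e=-v\kappa_0(1,1,0),\qquad e^T(H_\Theta-v)e=-v\kappa_0^2,$$

$$Te=\kappa_0t_{\mathbf a}+(p_1/p)(t_{\mathbf a}-t_{\mathbf b}).$$

Since $j$ is good, Eq. (8) yields $\|Te\|_B\lesssim\kappa\sqrt K$ and $\|T\zeta\|_B\lesssim\sqrt K\|\zeta\|$ for all $\zeta$. Let $\Pi$ project on $e^\perp$. Using Eq. (10) and $|v-E|\le\delta$, we obtain

$$|e^TMe|\lesssim\delta,\qquad\|\Pi Me\|\lesssim\kappa K .$$

In the basis $(p_1,p_2,0)/p$, $(0,0,1)$ of $e^\perp$, the matrix $\Pi M\Pi$ equals $\left(\begin{smallmatrix}0&p\\p&0\end{smallmatrix}\right)$ up to an error $\lesssim K$. Its inverse therefore has norm at most $C/(\lambda K)$.

Take $\xi=e+\zeta$ with $\zeta=-(\Pi M\Pi)^{-1}\Pi Me$. Then $\|\zeta\|\lesssim\kappa/\lambda$ and $\Pi M\xi=0$. Since $M$ is symmetric,

$$\|M\xi\|=|e^TMe+(\Pi Me)^T\zeta|\lesssim\delta .$$

Finally, Eq. (8) applied to $G^*G$ gives

$$\|G(T\xi-\kappa_0t_{\mathbf a})\|\lesssim(r+\kappa/\lambda)\,[G^*G]_j^{1/2}.$$

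As $r/\kappa=s\le\lambda^{-1/3}$, inserting these bounds in Eq. (14) proves Eq. (13).

*5. Sum rule.* Consider $N+3$ independent uniform molecules in $Q$, and denote their matrices by $G^+,\Gamma^+,B^+$. Call a $J$-dark triple *isolated* if no other molecule is within $\ell/2$ of it. Two isolated triples are disjoint or differ only in their ordering. By Eq. (10),

$$\delta\sum_{\Theta\ \rm isolated}\|G^+1_\Theta\|^2\le6\operatorname{tr}G^+\Gamma^+G^{+*}\le6\operatorname{tr}B^+ .$$

On average, all ordered triples of labels contribute equally to the left side. There are at least $N^3$ of them, and the positions of each have density $N^{-3}$. Keeping only $\mathbf a\in\Omega$, with $\Omega$ defined by the other $N$ molecules, we get

$$\delta\,\mathbb E\int_\Omega d\mathbf a\int_{J\text{-dark}}d\mathbf b\,d\mathbf c\;\|G^+1_\Theta\|^2\le6\,\mathbb E\operatorname{tr}B^+ .$$

Now average Eq. (13) over $(\mathbf b,\mathbf c)$ and integrate over $\mathbf a$ and $E$. We have $\delta/(\kappa^2\nu)=1/(\lambda\eta)$ and $\operatorname{tr}G^*G\le\operatorname{tr}B/\eta$. The bound (11) also holds for $B^+$. With Eq. (8) this gives

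$$\mathbb E\int_{\mathcal I}dE\int_\Omega\|Gt_{\mathbf a}\|^2\,d\mathbf a\lesssim\lambda^{-2/3}N/\eta.\tag{15}$$

*6. Conclusion.* The identity $P=G(H-z)P-iG\Gamma P$ and $G^T=G$ imply

$$\|Pt_{\mathbf a}\|\le3\eta\,\|Gt_{\mathbf a}\|+\|P\Gamma G^*t_{\mathbf a}\| .$$

Apply Eq. (8) to $G\Gamma P\Gamma G^*$. Its trace is at most $\operatorname{tr}(\Gamma P)/\eta$, because $\|G\Gamma G^*\|\le1/\eta$. Equation (9) then gives

$$\sum_{j\ \rm good}P_{jj}\lesssim\eta^2\int_\Omega\|Gt_{\mathbf a}\|^2d\mathbf a+\operatorname{tr}(\Gamma P)/\eta .$$

By Eq. (6) and Jensen's inequality, $\mathbb E\operatorname{tr}(\Gamma P)/\eta\lesssim N\eta\chi$. By Eq. (15), the good molecules therefore contribute $\lesssim N\eta(\lambda^{-2/3}+\chi)$ to $\mathbb E\int\operatorname{tr}P\,dE$. This term and the term (12) are smaller than $N\eta$ by a power of $N$. Adding Eq. (7) proves the Proposition. ∎

***Level counting and finite filling.—*** To deduce Theorem 2, put $h_0=1$ in the dilute limit and $h_0=\min(1,\beta/4)$ on the lattice. Choose

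$$h=h_0\Big(\frac12-\frac1{4q}\Big),\qquad k=h_0\,\frac{q-4}{30q}.$$

These values satisfy the hypotheses of the Proposition, and $h<\beta/8$ on the lattice.

We first bound the number of levels in a window, in the dilute limit. Moving one molecule changes the number of levels above a given energy by at most one, by interlacing.

Dilate all positions about a corner of $Q$ by the factor $(1+\alpha)^{1/3}$. This replaces $H$ by $H/(1+\alpha)$. Then redraw uniformly in $Q$ each molecule that has left it. On average fewer than $\alpha N$ molecules are moved, and the result has the original distribution. Hence, for $E>0$,

$$\mathbb E\,\#\{n:E<E_n\le(1+\alpha)E\}\le\alpha N,\tag{16}$$

and similarly for negative energies.

Let $m(E)$ be the number of levels within $2\eta$ of $E$. For $|E|\ge1/(2\ln N)$, Eq. (16) gives $\mathbb E\,m(E)\le m_0$. Fact (c) then gives

$$\mathbb E\,(m(E)-m_0)_+\le\sqrt{2N}\le N\eta/\ln N.\tag{17}$$

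We next couple the lattice Hamiltonian $\tilde H$ to the dilute one. Move each $\mathbf x_j$ in turn to the center of its cell. If that cell is taken, use a uniformly chosen empty cell instead. This produces the lattice ensemble.

Put $d^3=\eta/\ln N$. Let $Z$ consist of the molecules that were reassigned or that originally had a neighbor within distance $d$. Then

$$\mathbb E|Z|\le CN(\rho+d^3)\le CN\eta/\ln N .$$

Outside $Z$ the molecules are $d$-separated, and $|\tilde H_{ij}-H_{ij}|\le C\rho^{1/3}|\mathbf x_i-\mathbf x_j|^{-4}$. The row sums of this block are at most $C\rho^{1/3}d^{-4}$, which is below $\eta$ because $7h<\beta$. Thus

$$\tilde H=H+\Delta_1+\Delta_2,\qquad\|\Delta_1\|\le\eta,\qquad\operatorname{rank}\Delta_2\le2|Z|.$$

In the dilute limit we simply take $\tilde H=H$, $\Delta_1=\Delta_2=0$ and $Z=\emptyset$.

Call an eigenstate of $\tilde H$ *flat* if $D_q\ge1-k$. By Hölder's inequality, a flat state has weight at most $(y|X|/N)^{1-1/q}$ on any set $X$. Let $f(E)$ count the flat states with energy within $\eta$ of $E$.

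Every vector in their span that lies in $\ker\Delta_2$ satisfies $\|(H-E)\psi\|\le2\eta\|\psi\|$. This gives $f(E)\le m(E)+2|Z|$. Select $\min(f(E),m_0)$ of these states, and let $P_E$ project on the intersection of their span with $\ker\Delta_2$. Then $P_E$ satisfies Eq. (6), and

$$f(E)\le\operatorname{tr}P_E+(m(E)-m_0)_++4|Z| .$$

Integrate over $1/(2\ln N)\le|E|\le E_*+1$ and average. By the Proposition and Eq. (17), the right side gives at most $CN\eta/\ln N$. Each state obeying Eq. (4) contributes $2\eta$ to the left side. This proves Theorem 2. ∎

***Conclusions and outlook.—*** In the dilute limit, 3D dipolar excitations have no band with $D_q=1$ for all $q$. There is therefore no transition to such a band, contrary to the interpretation of the dilute data in Ref. [7]. For $q=10$, the largest moment computed there, the averaged dimension is at most $1/3$. In any bounded interval away from zero, almost every individual state has $D_{10}<0.98$.

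A heuristic estimate suggests why simulations miss the effect. In an otherwise ergodic background, a pair of size $r$ is resonant with a given state with probability of order $r^8$, and it enhances the intensity by $r^{-2}$. The tallest peak should then have $N|\psi|^2\sim N^{1/4}$. At $N=8\times10^4$ this is about $17$, still below the Gaussian maximum $2\ln N\approx23$. The same estimate suggests that $q=4$ is the true threshold in the band center, with $D_q=3q/[4(q-1)]$ above it for typical states. We have not proved these values, and the constant in Eq. (4) is not expected to be optimal.

We have also not proved that the states are extended. Our theorems say nothing about $q\le4$ or about level statistics, which may well remain Wigner–Dyson in the band center. They do not cover a fixed filling $\rho>0$ as $N\to\infty$, where the lattice forbids arbitrarily close pairs. A strictly ergodic band may survive there, but it cannot survive if the filling decreases as any power of the number of molecules.

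---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[3] A. De Luca, B. L. Altshuler, V. E. Kravtsov, and A. Scardicchio, Phys. Rev. Lett. **113**, 046806 (2014).

[4] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. **17**, 122002 (2015).

[5] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990); arXiv:cond-mat/9908178.

[6] B. Yan *et al.*, Nature **501**, 521 (2013).

[7] X. Deng, B. L. Altshuler, G. V. Shlyapnikov, and L. Santos, Phys. Rev. Lett. **117**, 020401 (2016); arXiv:1604.03820.

[8] T. Scholak, T. Wellens, and A. Buchleitner, Phys. Rev. A **90**, 063415 (2014).

[9] J. T. Cantin, T. Xu, and R. V. Krems, arXiv:1604.01493.

[10] H. Jiang and Y. Shi, arXiv:2612.05335.

[11] A. Aggarwal, P. Lopatto, and H.-T. Yau, J. Eur. Math. Soc. **23**, 3707 (2021).

[12] R. H. Dicke, Phys. Rev. **93**, 99 (1954); E. J. Heller, Phys. Rev. Lett. **77**, 4122 (1996).

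[13] A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

[14] J. Alt, R. Ducatez, and A. Knowles, Commun. Math. Phys. **388**, 507 (2021).

[15] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026), github.com/openai/math.

[16] L. H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946).

[17] F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000).

[18] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).
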